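\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\langle\xi\rangle}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\begin{document}
\begin{center}
{\Large\bf Stepwise precession and monodromy\\[3pt] in the unaveraged swing spring}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
{\footnotesize
In an integrable approximation, and to lowest order, the swing plane of the $1:1:2$ resonant swing spring precesses in steps of $\arg(a+ib)$. We prove a precession law for the swing spring itself. It holds for all time and for every pulsating motion of small energy $E$ whose distance $d=|a+ib|$ from the separatrix is at least $\exp(-\gamma/\sqrt E)$, where $\gamma$ is any number below $4\sqrt2\pi/3$. We also find the remainder in the lowest order formula exactly. It is of order $ab\log d$, and for all admissible $a,b>0$ the rotation number lies between $\arctan(b/a)$ and $\pi/3$ times this angle. As a consequence, the steps of the unaveraged system have monodromy.}

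\section{Introduction}

A mass hanging from a spring can bounce and it can swing. When the bouncing frequency is twice the swinging frequency, energy passes back and forth between the two motions. Each time the swinging returns, it does so in a new vertical plane, and the plane appears to turn by the same angle at every step. This was observed by Lynch \cite{L}. Holm and Lynch \cite{HL} described it with the three-wave equations, which arise when the Hamiltonian is truncated at cubic order and averaged. Dullin, Giacobbe and Cushman \cite{DGC} identified the step with a rotation number $\Theta$ of this integrable system and proved that
\begin{equation}\label{old}
\Theta=\arg(a+ib)+O(d),\qquad d=\sqrt{a^2+b^2}.
\end{equation}
Here $a$ is the scaled cubic term of the averaged Hamiltonian and $b$ is the scaled angular momentum. Both vanish on the unstable springing motion and on its separatrix. The multivaluedness of (\ref{old}) expresses Hamiltonian monodromy \cite{Dui}. In \cite{DGC} it is noted that the term of order $d$ vanishes, and the first nonzero correction is left open.

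Lynch and Houghton \cite{LH} expressed $\Theta$ by elliptic integrals. They found numerically that $\arctan(b/a)$ is accurate even far from the separatrix, and they fitted a better approximation. Further normal form treatments are \cite{P,PV}, and the monodromy was measured in \cite{Fi}. The general form of a rotation number near a focus-focus point is given in \cite{V,DV}, and Dullin \cite{D} computed its expansion for the spherical pendulum. All these formulas concern integrable systems. The classical averaging theorem transfers them to the swing spring only for a bounded number of steps and at a fixed distance from the separatrix. Rink \cite{R} and Broer, Cushman, Fass\`o and Takens \cite{BCFT} showed that monodromy survives a small perturbation of a nondegenerate integrable system, as a property of the family of KAM tori. Their results do not describe the motions between the tori.

Our main result, Theorem \ref{main}, concerns the swing spring without truncation or averaging. For a motion of small energy $E$, the angles $\vartheta(t_n)$ of the successive swing planes satisfy
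\begin{equation}\label{new}
\vartheta(t_{n+1})-\vartheta(t_n)=\arg(a+ib)+ab\,B(a,b)+O(\sqrt E)
\qquad\text{for every } n\in\mathbb Z .
\end{equation}
Now $a$ is the initial value of a corrected cubic integral. There are no Diophantine conditions and no exceptional initial data. The error is uniform on compact subsets of the domain of $(a,b)$, down to the exponentially small distance
\[
d\ge \exp(-\gamma/\sqrt E),\qquad \gamma<\tfrac{4\sqrt2}{3}\,\pi .
\]
Apart from a bounded oscillation of size $\sqrt E$, the steps are equal up to exponentially small errors.

The function $B$ is the exact remainder in (\ref{old}). In Theorem \ref{angle} we write it as a positive integral and deduce
\[
B=\frac38\log\frac8d-\frac{15}{16}+\frac{b^2}{8d^2}+o(1),
\qquad
\arctan\frac ba<\Theta<\frac\pi3\arctan\frac ba .
\]
The inequalities hold for all admissible $a,b>0$, and both constants are sharp. So the accuracy seen numerically in \cite{LH} is proved: the relative error is always below five percent.

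The proof of (\ref{new}) uses three known ideas. Invariant curves make an adiabatic invariant perpetual (Arnol'd \cite{A}). The exponent in one-frequency averaging is set by the complex singularities of the averaged flow (Treschev \cite{T1}). The chaotic layer at a separatrix is not much wider than the perturbation that causes it (see \cite{T2} for area preserving maps). What has to be supplied is uniform control near a focus-focus singularity, where the twist vanishes along a curve that crosses every loop around the singular value.

Sections 2 and 3 set up the swing spring and its three-wave approximation, and section 4 determines $B$. In section 5 we construct an exponentially accurate integrable approximation, whose rotation numbers are estimated in section 6. Section 7 compares it with the true flow. We prove (\ref{new}) in section 8 and draw the conclusion about monodromy in section 9.

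\section{The swing spring and its symmetries}

We use the units of \cite{DGC} and put the origin at the stable equilibrium. The resonant swing spring has the Hamiltonian
\[
H=\tfrac12(p_x^2+p_y^2+p_z^2)+z+2\Big(\sqrt{x^2+y^2+(1-z)^2}-\tfrac34\Big)^2-\tfrac18 .
\]
The potential is $\frac12(x^2+y^2)+2z^2-\frac32(x^2+y^2)z+\cdots$. On the $z$-axis it equals $2z^2$ exactly. With $w=x+iy$ and $p=p_x+ip_y$ put
\[
u=\tfrac12(w-ip),\qquad v=\tfrac12(\bar w-i\bar p),\qquad \zeta=z-\tfrac i2p_z .
\]
Hamilton's equations become $\dot u=i\,\partial H/\partial\bar u$, and likewise for $v$ and $\zeta$. Let
\[
\rho=2|\zeta|^2,\quad j=|u|^2+|v|^2+\rho,\quad l=|u|^2-|v|^2,\quad k+is=2\sqrt2\,uv\bar\zeta .
\]
Then $j$ is the quadratic part of $H$, $\rho$ is its vertical part, and $l$ is the angular momentum. With $\xi=\rho-j$ we have
\begin{equation}\label{rel}
k^2+s^2=(j+\xi)(\xi^2-l^2),\qquad -j\le\xi\le-|l| .
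\end{equation}
The flow of $j$ is $\psi_t(u,v,\zeta)=(e^{it}u,e^{it}v,e^{2it}\zeta)$. Under it $w=u+\bar v$ traces an ellipse. The direction of the major axis is the \emph{swing plane angle} $\vartheta$, and we also need the fast phase $\varphi$:
\[
\vartheta=\tfrac12\arg(u\bar v)\bmod\pi,\qquad \varphi=\arg(uv)\bmod 2\pi .
\]

The system has three symmetries: the rotations $(e^{i\theta}u,e^{-i\theta}v,\zeta)$, the reflection $u\leftrightarrow v$, and the time reversing involution $(\bar u,\bar v,\bar\zeta)$. Call a real analytic function \emph{admissible} if it is invariant under all three and vanishes on the springing plane $u=v=0$. Because of the rotations, it then vanishes there to second order. The function $H-j$ is admissible.

To study the energy $E=\eps^2$ we divide the coordinates by $\eps$ and the Hamiltonian by $\eps^2$. This gives $H_\eps=j+\eps f$ on the level $H_\eps=1$. For small $\eps$ the function $f$ is holomorphic and uniformly bounded on any fixed polydisc in $\mathbb C^6$, where the barred variables are regarded as independent. Its average along $\psi_t$ is
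\[
-\lambda k+O(\eps),\qquad \lambda=\tfrac{3\sqrt2}{8}.
\]
Below, $C$ denotes large constants and $c,\eta$ denote small positive ones. They never depend on $\eps$ or on the motion considered.

\section{The three-wave system}

The flow $g^\tau$ of the Hamiltonian $-k$ is given by
\begin{equation}\label{wave}
\frac{\dee u}{\dee\tau}=-i\sqrt2\,\bar v\zeta,\qquad
\frac{\dee v}{\dee\tau}=-i\sqrt2\,\bar u\zeta,\qquad
\frac{\dee\zeta}{\dee\tau}=-i\sqrt2\,uv .
\end{equation}
It preserves $j$, $k$ and $l$, and
\begin{equation}\label{red}
\frac{\dee\xi}{\dee\tau}=2s,\qquad
\frac{\dee\vartheta}{\dee\tau}=\frac{kl}{\xi^2-l^2},\qquad
\frac{\dee\varphi}{\dee\tau}=\frac{2k\xi}{\xi^2-l^2}.
\end{equation}
By homogeneity we may work on the sphere $\mathcal S=\{j=1\}$, where we write $k=a$ and $l=b$. Then $s^2=Q(\xi)$, with
\[
Q(\xi)=P(\xi)-a^2,\qquad P(\xi)=(1+\xi)(\xi^2-b^2).
\]
Let $\mathcal D$ be the open set where $|b|<1$ and $a^2<\max_{[-1,-|b|]}P$. It is star-shaped about the origin and lies in the unit disc. On its boundary $\xi$ is constant, so there is no pulsation. For $(a,b)\in\mathcal D\setminus\{0\}$ the roots of $Q$ satisfy $\xi^2=b^2+a^2/(1+\xi)$, whence
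\begin{equation}\label{roots}
-1\le\xi_1<\xi_2\le-d,\qquad \max(|b|,d/\sqrt2)\le\xi_3\le d .
\end{equation}
The variable $\xi$ oscillates between $\xi_1$ (full swing) and $\xi_2$. Its period and, for $a\ne0$, the change of $\vartheta$ over one period are
\begin{equation}\label{TTheta}
T=\int_{\xi_1}^{\xi_2}\frac{\dee\xi}{\sqrt Q},\qquad
\Theta=ab\int_{\xi_1}^{\xi_2}\frac{\dee\xi}{(\xi^2-b^2)\sqrt Q}.
\end{equation}
This is the rotation number of \cite{DGC}. Modulo $\pi$ it extends continuously to $a=0$.

As observed in \cite{LH}, the interval $[\xi_1,\xi_2]$ in (\ref{TTheta}) may be replaced by $[\xi_3,\infty)$. To see this, cut the plane along both intervals and apply Cauchy's theorem. The root $\sqrt Q$ has opposite signs on the upper sides of the two cuts. It has the same value at $\xi=b$ and $\xi=-b$, so the two residues cancel.

\begin{lemma}\label{period}
On $\mathcal D\setminus\{0\}$ we have $T\le\log(1/d)+C$ and $\partial_aT=-aW$, where $W\ge c/d^2$.
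\end{lemma}

\begin{proof}
For $\xi\ge\xi_3$ we have $Q\ge(1+\xi)(\xi^2-\xi_3^2)$. With (\ref{roots}) this gives the first claim. The substitution $P(\xi)=a^2+q^2$ gives $T=2\int_0^\infty \dee q/P'(\xi)$. Differentiating, we find
\[
W=2\int_{\xi_3}^\infty\frac{P''}{P'^2}\,\frac{\dee\xi}{\sqrt Q}.
\]
The integrand is positive. On $[\xi_3,\xi_3+d]$ we have $P''\ge2$, $P'\le Cd$ and $Q\le Cd^2$.
\end{proof}

The next lemma is the source of the constant $4\sqrt2\pi/3=\pi/\lambda$.

\begin{lemma}\label{strip}
Every solution of (\ref{wave}) that starts on $\mathcal S$ extends holomorphically to the strip $|\Ima\tau|<\pi/2$.
\end{lemma}

\begin{proof}
From (\ref{wave}) we get $\dee^2\zeta/\dee\tau^2=2\xi\zeta$, and the same equation for $\bar\zeta$. Once $\zeta$ and $\bar\zeta$ are known, the remaining equations are linear. So it suffices to continue $\xi$.

If $(a,b)$ is the origin or a boundary point of $\mathcal D$, then $\xi$ is constant or a translate of $-\cosh^{-2}\tau$. Otherwise $(\dee\xi/\dee\tau)^2=4Q$ shows that $\xi$ is a Weierstrass function. Its poles nearest to the real axis are at the distance
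\[
\frac12\int_{\xi_2}^{\xi_3}\frac{\dee\xi}{\sqrt{(\xi-\xi_1)(\xi-\xi_2)(\xi_3-\xi)}}
\ge\frac\pi2\Big(\frac{\xi_2+\xi_3}2-\xi_1\Big)^{-1/2}.
\]
Here we applied Jensen's inequality to $(\xi-\xi_1)^{-1/2}$. The roots sum to $-1$, so the last bracket equals $-(1+3\xi_1)/2\le1$.
\end{proof}

\section{The swing angle of the three-wave system}

Define the positive functions
\begin{equation}\label{Bdef}
M(a,b)=\int_{\xi_3}^\infty\frac{3\xi^2+b^2}{P'(\xi)^2}\,\frac{\dee\xi}{\sqrt Q},\qquad
B(a,b)=\int_0^1M(ta,tb)\,t\dee t .
\end{equation}

\begin{theorem}\label{angle}
On $\mathcal D\setminus\{0\}$ we have
\begin{equation}\label{exact}
\Theta\equiv\arg(a+ib)+ab\,B(a,b)\pmod\pi .
\end{equation}
If $a,b>0$ and $\beta=\arctan(b/a)$, then
\begin{equation}\label{bounds}
\beta<\Theta<\frac{\pi\sin\beta}{2+\cos\beta}<\frac\pi3\,\beta ,
\end{equation}
and the infimum and supremum of $\Theta/\beta$ are $1$ and $\pi/3$. As $d\to0$, uniformly in the direction,
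\begin{equation}\label{asym}
B=\frac38\log\frac8d-\frac{15}{16}+\frac{b^2}{8d^2}+O\Big(\sqrt d\,\log\frac1d\Big).
\end{equation}
\end{theorem}

\begin{proof}
Since $\Theta$ is odd in $a$ and in $b$, we may assume $a,b>0$ in (\ref{exact}). On $[\xi_3,\infty)$ substitute $P(\xi)=a^2\cosh^2\sigma$. This gives
\[
\Theta=\int_0^\infty\frac{2b(1+\xi)}{P'(\xi)}\,\frac{\dee\sigma}{\cosh\sigma}.
\]
Replace $(a,b)$ by $(ta,tb)$ and put $\xi=t\chi$. Then $(1+t\chi)(\chi^2-b^2)=a^2\cosh^2\sigma$, and
\[
\Theta(ta,tb)=\int_0^\infty\frac bD\,\frac{\dee\sigma}{\cosh\sigma},\qquad
D=\chi+tq,\qquad q=\frac{\chi^2-b^2}{2(1+t\chi)}=\frac{a^2\cosh^2\sigma}{2(1+t\chi)^2}.
\]
At $t=0$ the substitution $\tanh\sigma$ evaluates the integral as $\arcsin(b/d)=\beta$. At fixed $\sigma$, implicit differentiation gives
\[
\chi_t=-\frac{\chi q}D,\qquad q_t=-\frac{2q\chi^2}{(1+t\chi)D},\qquad
D_t=-\frac{tq\,(3\chi^2+b^2)}{2(1+t\chi)D}.
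\]
In particular $|\partial_t(b/D)|\le2b$, so we may differentiate under the integral. At $t=1$ we have
\[
D=\frac{P'}{2(1+\xi)},\qquad q=\frac P{2(1+\xi)^2},\qquad
\frac{\dee\sigma}{\cosh\sigma}=\frac{aP'\dee\xi}{2P\sqrt Q}.
\]
Inserting these expressions yields
\[
(a\partial_a+b\partial_b)\,\Theta=ab\,M .
\]
Integration along the ray from the origin proves (\ref{exact}). It also shows that $\Theta$ increases strictly along the ray, starting from $\beta$.

For the upper bound it remains to estimate $\Theta$ on $\partial\mathcal D$, where it was computed in \cite{LH}. There $Q$ has a double root $r-1$ with $0<r<\frac13$, and
\[
a^2=2r^2(1-r),\quad b^2=(1-r)(1-3r),\quad d=(1-r)\sqrt{1-2r}.
\]
The third root is $1-2r$. Hence (\ref{TTheta}) tends to
\[
\frac{\pi b}{\sqrt{2(1-r)(2-3r)}}.
\]
This is at most $\pi b/(a+2d)=\pi\sin\beta/(2+\cos\beta)$, provided that
\[
r+\sqrt{2(1-r)(1-2r)}\le\sqrt{2-3r}.
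\]
Squaring twice reduces this to $(1-3r)^2\ge0$. The last inequality in (\ref{bounds}) is the classical one of Cusa and Huygens: the derivative of $\beta-3\sin\beta/(2+\cos\beta)$ is $(1-\cos\beta)^2/(2+\cos\beta)^2$. The ratio $\Theta/\beta$ tends to $1$ at the origin, and its boundary value tends to $\pi/3$ as $r\to\frac13$.

To prove (\ref{asym}) we split the integral $M$ at $\xi=\sqrt d$. Note that $\xi_1=-1+O(d^2)$, and that $\xi_3$ and $-\xi_2$ are $d+O(d^2)$. For $\xi\le\sqrt d$ the integrand is $1+O(\sqrt d)$ times
\[
\frac{3+b^2/\xi^2}{4\sqrt{\xi^2-\xi_3^2}}.
\]
For $\xi\ge\sqrt d$ it is $1+O(d)$ times
\[
\frac{3}{\xi(2+3\xi)^2\sqrt{1+\xi}}=\frac3{4\xi\sqrt{1+\xi}}+\frac{\dee}{\dee\xi}\,\frac{9\sqrt{1+\xi}}{2(2+3\xi)} .
\]
Up to $O(\sqrt d\log\frac1d)$ the two parts contribute $\frac34\log\frac2{\sqrt d}+\frac{b^2}{4d^2}$ and $\frac34\log\frac4{\sqrt d}-\frac94$. Insert their sum in (\ref{Bdef}).
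\end{proof}

\section{A better approximating integrable system}

Fix $0<\gamma<\gamma_1<\pi/\lambda$ and put $\mu=e^{-\gamma_1/\eps}$. The next lemma is a case of Treschev's theorem \cite{T1}. We need it in Hamiltonian form and with symmetries, so we include a proof.

\begin{lemma}\label{nf}
There is a fixed complex neighbourhood of $\mathcal S$ on which, for small $\eps$, there is a real analytic symplectic map $\Phi=\mathrm{id}+O(\eps)$ such that
\begin{equation}\label{normal}
H_\eps\circ\Phi=j-\eps\lambda N+R,\qquad \{N,j\}=0,\quad N=k+O(\eps),\quad R=O(\mu).
\end{equation}
The functions $N$ and $R$ are admissible. The map $\Phi$ commutes with the symmetries, preserves $l$ and fixes the springing plane pointwise.
\end{lemma}

\begin{proof}
Let $\mathcal S_\sigma=\bigcup_{|\tau|\le\sigma}g^{i\tau}(\mathcal S)$, with $\tau$ real. By Lemma \ref{strip} this set is compact for $\sigma\le\sigma_0=\lambda\gamma_1/2$. It is invariant under the symmetries and under $\psi_t$. For any function $R$ write $R=\sum R_m$, where $R_m\circ\psi_t=e^{imt}R_m$.

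Neishtadt's theorem \cite{N}, in its Hamiltonian form \cite{Fa}, gives (\ref{normal}) on a polydisc containing $\mathcal S_{\sigma_0}$, but with a remainder $O(e^{-\gamma_0/\eps})$ for some unspecified $\gamma_0>0$. Its transformation is a product of time one maps of functions $\sum_{m\ne0}R_m/(im)$, where $R$ is the current remainder. If $R$ is admissible, such a function is invariant under rotation and reflection, odd under the involution, and zero to second order on the springing plane. Its flow therefore has the properties claimed for $\Phi$, and the next remainder is again admissible.

We improve the exponent in a number of steps that does not depend on $\eps$. Choose $h=\sigma_0/n\le\lambda\gamma_0/2$ with $n$ an integer. Suppose that $R=O(\nu)$, with $\nu\le e^{-\gamma_0/\eps}$, on a fixed neighbourhood of $\mathcal S_\sigma$, where $\sigma\ge h$. On a smaller neighbourhood $|R_m|\le C\nu e^{-c|m|}$. Since $\psi_\pi$ is a rotation, only even $m$ occur. Absorb $R_0$ in $N$, and let $g_N^\tau$ be the flow of $-N$. As $N=k+O(\eps)$, the maps $g_N^{i\tau}$ with $|\tau|\le h$ send a fixed neighbourhood of $\mathcal S_{\sigma-h}$ into the domain of the $R_m$. There we define
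\[
X=\sum_\pm\sum_{m\ge2}\mp\, i\int_0^{h/\eps\lambda}e^{-mt}\,R_{\pm m}\circ g_N^{\pm i\eps\lambda t}\dee t .
\]
This function is real and $O(\nu)$, and it has the same symmetries as the generators above. Let $\mathcal L$ be the derivative along the flow of $j-\eps\lambda N$. On each integrand $\partial_t=\pm i\mathcal L$, so
\[
\mathcal LX=R-\sum_\pm\sum_{m\ge2}e^{-mh/\eps\lambda}\,R_{\pm m}\circ g_N^{\pm ih}.
\]
The time one map of $X$ replaces $R$ by $R-\mathcal LX+O(\nu^2)$. This is $O(\nu e^{-2h/\eps\lambda})$ on a fixed neighbourhood of $\mathcal S_{\sigma-h}$. After $n$ steps we have gained the factor $e^{-2\sigma_0/\eps\lambda}=\mu$.
\end{proof}

\begin{lemma}\label{inv}
Let $\Pi=(k,\rho,j,l)$. Then $N=F\circ\Pi$, where $F$ is holomorphic and equal to $k+O(\eps)$ on a fixed complex neighbourhood of $\Pi(\mathcal S)$. Moreover $F$ is even in $l$, and $F(0,j,j,0)=0$.
\end{lemma}

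\begin{proof}
A compact subset of $\R^6$ is polynomially convex. By the Oka--Weil theorem, $N$ is a uniform limit of polynomials on a fixed invariant complex neighbourhood $V$ of $\mathcal S$. Average these polynomials over $\psi_t$, the rotations and the involution. They become polynomials in $k,s^2,\rho,j,l$, and hence by (\ref{rel}) polynomials in $\Pi$, which converge uniformly on $\Pi(V)$. All claims follow once we know that $\Pi(V)$ is a neighbourhood of $\Pi(\mathcal S)$.

Take complex values near $\Pi(Z)$, where $Z\in\mathcal S$, and choose the root $s$ of (\ref{rel}) near $s(Z)$. One of $u,v,\zeta$ is nonzero at $Z$. Say it is $\zeta$; the other cases differ only in notation. Keep $\zeta$ and adjust $\bar\zeta$ to fit $\rho$. The data now prescribe the matrix
\[
\begin{pmatrix}u\bar u&uv\\ \bar u\bar v&v\bar v\end{pmatrix}
=\begin{pmatrix}u\\ \bar v\end{pmatrix}\begin{pmatrix}\bar u&v\end{pmatrix},
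\]
whose determinant is zero by (\ref{rel}). The two factors can be chosen near their values at $Z$. This is clear if the matrix is nonzero at $Z$. Otherwise $u=v=0$ at $Z$, and we take factors of equal norm.
\end{proof}

\section{Rotation numbers}

From now on we fix a compact set $\mathcal K\subset\mathcal D$, which may contain the origin, and enlarge it slightly when necessary. In this section and the next we work in the coordinates of Lemma \ref{nf}.

Consider the integrable Hamiltonian $j-\eps\lambda F$ at energy $1$, with $l=b$ and $F=\alpha$. Thus $j=1+\eps\lambda\alpha$. In the slow time $\tau=\eps\lambda t$, the chain rule and (\ref{red}) give $\dee\xi/\dee\tau=2F_ks$ and
\begin{equation}\label{redF}
\frac{\dee\vartheta}{\dee\tau}=F_k\frac{kb}{\xi^2-b^2}-F_l,\qquad
\frac{\dee\varphi}{\dee\tau}=\frac2{\eps\lambda}-2F_j+F_k\frac{2k\xi}{\xi^2-b^2}.
\end{equation}
Let $T_\eps$ be the period of $\xi$. Let $\Theta_\eps$ and $\Omega$ be the changes of $\vartheta$ and $\varphi$ from one minimum of $\xi$ to the next, and put $G=\eps\lambda\Omega/2$. We regard these as functions of $\alpha$.

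\begin{lemma}\label{rot}
Let $(a,b)\in\mathcal K\setminus\{0\}$ and let $\eps$ be small, independently of $d$. For $\alpha=a$ the reduced motion is a single periodic orbit. The functions $T_\eps,\Theta_\eps,G$ are holomorphic in the disc $|\alpha-a|<\eta d$, and the following hold.
\begin{enumerate}
\item[(a)] $T_\eps=T+O(\eps\log\frac2d)$, and $\int_0^{T_\eps}(|u|+|v|)\dee\tau\le C$ on the real orbit.
\item[(b)] $\Theta_\eps\equiv\Theta+O(\eps|b|/d)\pmod\pi$, and $\partial_\alpha\Theta_\eps=O(1/d)$.
\item[(c)] $G'=O(1/d)$, and $\max\big(d\,|G'(a)|,\ d^2|G''(a)|\big)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The contour.} Put $\wt=|\xi|+d$. On $\mathcal K$ we have $\xi_2-\xi_1\ge c$, and hence $|\xi_2|\le Cd$. For a small fixed $\eta_1$ let $\Gamma$ be the boundary of the rectangle
\[
\xi_1-\eta_1\le\Rea\xi\le\xi_*,\qquad |\Ima\xi|\le\eta_1 .
\]
Here $\xi_*$ is one of $\xi_2+\frac14\eta_1d$ and $\xi_2+\frac34\eta_1d$, chosen at distance at least $\frac14\eta_1d$ from $-|b|$. By (\ref{roots}), $\xi_*<0$. On $\Gamma$ the distances to $\xi_2,\xi_3,\pm b$ are at least $c\wt$, and the distance to $\xi_1$ is at least $c$. Now write $Q=P-\alpha^2$. If $\eta$ is small, then for $|\alpha-a|<\eta d$
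\begin{equation}\label{low}
|Q|\ge c\wt^2,\qquad |\xi^2-b^2|\ge c\wt^2\qquad\text{on }\Gamma .
\end{equation}
The integrals of $\wt^{-1/2}$, $\wt^{-1}$, $\wt^{-2}$ and $\wt^{-3}$ over $\Gamma$ are at most $C$, $C\log\frac2d$, $C/d$ and $C/d^2$, respectively.

\emph{The reduced orbit.} For $\xi$ near $[\xi_1,\xi_2]$, in particular in the rectangle, solve $F(\kappa,j+\xi,j,b)=\alpha$ for $\kappa$. By Lemma \ref{inv},
\[
\kappa=\alpha+O(\eps\wt),\quad \partial_\alpha\kappa=1+O(\eps),\quad
F_k=1+O(\eps),\quad F_j=O(\eps),\quad F_l=O(\eps|b|).
\]
The first estimate uses $F(0,j,j,0)=0$ and the last uses evenness. On the orbit $k=\kappa$ and $s^2=Q_\eps=(j+\xi)(\xi^2-b^2)-\kappa^2$, where
\begin{equation}\label{Qeps}
Q_\eps-Q=O(\eps\wt^2),\qquad \partial_\alpha(Q_\eps-Q)=O(\eps\wt).
\end{equation}
By Rouch\'e's theorem $Q_\eps$ has exactly two zeros inside $\Gamma$. For real $\alpha$ they are real and simple, since $Q_\eps$ is negative at both ends of the real segment and positive at the maximum of $P$.

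The real level set has no other component. Indeed, on it $k=\alpha+O(\eps)$, so $Q(\xi)\ge-C\eps$ and $\xi$ is near $[\xi_1,\xi_2]$. Then (\ref{Qeps}) applies, and it excludes $\xi\in[\xi_*,0]$, where $Q\le-c\wt^2$.

\emph{The integrals.} From (\ref{redF}) we obtain
\begin{align*}
T_\eps&=\frac12\oint_\Gamma\frac{\dee\xi}{F_k\sqrt{Q_\eps}},\qquad
\Theta_\eps=\frac12\oint_\Gamma\Big(\frac{\kappa b}{\xi^2-b^2}-\frac{F_l}{F_k}\Big)\frac{\dee\xi}{\sqrt{Q_\eps}},\\
G&=\frac12\oint_\Gamma\Big(\frac{1-\eps\lambda F_j}{F_k}+\frac{\eps\lambda\kappa\xi}{\xi^2-b^2}\Big)\frac{\dee\xi}{\sqrt{Q_\eps}} .
\end{align*}
A correction is needed if the pole $-|b|$ lies inside $\Gamma$. There $\sqrt{Q_\eps}=\pm i\kappa$, so its residue adds $\pi/2$ to $\Theta_\eps$ modulo $\pi$, and $\pi$ to $\Omega$ modulo $2\pi$. The case $\kappa(-|b|)=0$ follows by continuity. These constants do not depend on $\alpha$, and the first also occurs in $\Theta$, so we can ignore them. The formulas show that the three functions are holomorphic in the disc.

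By (\ref{low}) and (\ref{Qeps}), the integrands of $T_\eps$ and $\Theta_\eps$ differ from those of $T$ and $\Theta$ by $O(\eps\wt^{-1})$ and $O(\eps|b|\wt^{-2})$. The integral for $\Theta_\eps$ is bounded, so Cauchy's estimate bounds its derivative. Further, $|u|+|v|\le\sqrt{-2\xi}$, and $\sqrt{-\xi}$ is holomorphic in the rectangle. Its time integral is therefore a contour integral with integrand $O(\wt^{-1/2})$. This proves (a) and (b).

The bracket in $G$ is $1+O(\eps)$, and its $\alpha$-derivative is $O(\eps\wt^{-1})$. Hence in the disc
\[
G'=\partial_aT+O(\eps/d),\qquad \partial_aT=\frac\alpha2\oint_\Gamma Q^{-3/2}\dee\xi=O(1/d).
\]
Cauchy's estimate gives $G''=\partial_a^2T+O(\eps/d^2)$ and $\partial_a^3T=O(d^{-3})$ in a smaller disc. By Lemma \ref{period}, $|\partial_a^2T(0,b)|\ge c/b^2$. So there is an $\eta_2>0$ such that $|\partial_a^2T|\ge c/(2d^2)$ when $|a|\le\eta_2d$. When $|a|\ge\eta_2d$, the same lemma gives $|\partial_aT|\ge c\eta_2/d$. This proves (c).
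\end{proof}

The existence of the orbit and part (a) use only that $j=1+O(\eps)$.

\section{The return map}

We return to the full Hamiltonian (\ref{normal}). On its energy level define
\begin{equation}\label{alpha}
\alpha=\frac{j-1}{\eps\lambda}=N-\frac R{\eps\lambda}.
\end{equation}
Then $\dee\alpha/\dee t=O(\mu/\eps)$.

Let $\xi_{\max}$ be the point where $P$ has its local maximum. Choose $\eta$ so that $\xi_1<\xi_{\max}-2\eta$ on $\mathcal K$. The \emph{section of full swing} is
\[
\Sigma=\{s=0,\ \xi<\xi_{\max}-\eta\}.
\]
Near it $\dee s/\dee\tau=P'(\xi)+O(\eps)\ge c$, so the flow crosses it transversally. On $\Sigma$ we have $|u|,|v|\ge c$, and $\zeta=\varrho e^{i\varphi}$ with $\varrho$ real. At fixed $j$ and $l$,
\[
k=\sqrt2\,\varrho\sqrt{\xi^2-b^2},\qquad \partial k/\partial\varrho\ge c .
\]
Hence (\ref{alpha}) determines $\varrho$. So $\alpha,b,\varphi,\vartheta$ are analytic coordinates on $\Sigma$ in the energy level, up to the rotation by $\pi$. Dropping $R$ moves the point with given coordinates by $O(\mu/\eps)$.

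Put $\delta=e^{-(\gamma_1-\gamma)/(10\eps)}$. If $d\ge\frac12e^{-\gamma/\eps}$, then $\mu/d\le2\delta^{10}$, and so $\eps^{-3}\mu/d\le\delta^9$ for small $\eps$.

\begin{lemma}\label{ret}
Let $(a,b)\in\mathcal K$ and $d\ge\frac12e^{-\gamma/\eps}$. Every motion with $\alpha(0)=a$ and $l=b$ meets $\Sigma$ within time $C\eps^{-2}$, both forwards and backwards. The return map of $\Sigma$ is holomorphic for $|\alpha-a|\le\eps^3d$, $|\Ima\varphi|\le\eta$, where it has the form
\begin{align*}
\alpha^+&=\alpha+O(\delta^9d),\\
\varphi^+&=\varphi+\Omega(\alpha)+O(\delta^9),\\
\vartheta^+&=\vartheta+\Theta_\eps(\alpha)+O(\delta^9).
\end{align*}
The slow return time is $T_\eps(\alpha)+O(\delta^9)$. The map $(\alpha,\varphi)\mapsto(\alpha^+,\varphi^+)$ does not depend on $\vartheta$ and is exact area preserving.
\end{lemma}

\begin{proof}
Write the solution that starts on $\Sigma$ as $\psi_{t+\varphi/2}Y(\tau)$, where $\varphi$ is its initial phase. Then $Y$ satisfies Hamilton's equations for $-N$, with an additional term $O(\mu/\eps)$. This remains true for complex $t$ and $\varphi$ with small imaginary parts. Let $Y_0$ be the real solution for $R=0$ with $\alpha=a$, taken on $0\le\tau\le T_\eps+1$.

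In the Hermitian norm of $\mathbb C^6$, the Jacobian of (\ref{wave}) at a real point has norm at most $\sqrt2|\zeta|+C(|u|+|v|)$. Also $\sqrt2|\zeta|\le\sqrt j=1+O(\eps)$. Within distance $\eps$ of $Y_0(\tau)$, the vector field of $-N$ therefore has the Lipschitz constant
\[
\Lambda(\tau)=1+C\eps+C\big(|u_0(\tau)|+|v_0(\tau)|\big).
\]
We have $\eps\log(1/d)\le C$. So Lemmas \ref{period} and \ref{rot}(a) give
\begin{equation}\label{gron}
\exp\int_0^{T_\eps+1}\Lambda\dee\tau\le\frac Cd .
\end{equation}
It is essential that only the first power of $d$ is lost here.

Gronwall's inequality now shows that $Y$ stays within $O(\eps^3+\mu\eps^{-2}/d)=O(\eps^3)$ of $Y_0$. The same holds for the solution $Y_1$ with $R=0$ and the same complex $\alpha$. A second application gives $Y-Y_1=O(\mu\eps^{-2}/d)$.

The functions $s,\xi,\vartheta$ are invariant under $\psi_t$, and $Y_0$ crosses $\Sigma$ once per period, transversally. Hence $Y$ and $Y_1$ return to $\Sigma$ at slow times $T_\eps(a)+O(\eps^3)$, which depend holomorphically on the data. The corresponding values of $t$ have imaginary part $O(\eps^2)$, which is allowed. The two slow return times and the two return points differ by $O(\mu\eps^{-2}/d)$. Since $\psi_t$ adds $2\tau/(\eps\lambda)$ to $\varphi$, the error in $\varphi^+$ is $O(\mu\eps^{-3}/d)$. The error in $\alpha^+$ is $O(\mu\eps^{-3})$, directly from $\dee\alpha/\dee t=O(\mu/\eps)$.

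For an arbitrary real initial point, take for $Y_0$ the solution with $R=0$ through that point. It has $N=a+O(\mu/\eps)$ and $j=1+O(\eps)$. So (\ref{gron}) holds for it too, and the first claim follows.

Finally, the canonical one-form $|u|^2\dee\arg u+|v|^2\dee\arg v+|\zeta|^2\dee\arg\zeta$ restricts on $\Sigma$ to $\frac12j\dee\varphi+l\dee\vartheta$. The return map preserves its integral over closed curves in the energy level. By rotational symmetry, $\alpha^+$, $\varphi^+$ and $\vartheta^+-\vartheta$ do not depend on $\vartheta$. As $l$ is constant, $\oint\alpha\dee\varphi$ is preserved.
\end{proof}

\section{The steps of the swing spring}

We now use $\Phi$ to carry $\alpha$ and $\Sigma$ back to the scaled physical variables of section 2. The function $(N-R/\eps\lambda)\circ\Phi^{-1}-k$ is admissible and $O(\eps)$ on a fixed complex neighbourhood of $\mathcal S$. Therefore
\begin{equation}\label{ak}
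|\alpha-k|\le C\eps\,(|u|^2+|v|^2).
\end{equation}
So $\alpha$ is a small correction of the cubic integral of \cite{DGC}. In the following theorem $\vartheta(t)$ is the swing plane angle of the physical motion, and angles are taken modulo $\pi$.

\begin{theorem}\label{main}
Let $\mathcal K\subset\mathcal D$ be compact and let $0<\gamma<4\sqrt2\pi/3$. There are $\eps_0,c>0$ with the following property. Take any motion of the swing spring with energy $E=\eps^2$, where $0<\eps<\eps_0$. Let $a$ be its initial value of $\alpha$, and let $b$ be its angular momentum divided by $E$. Assume that
\[
(a,b)\in\mathcal K,\qquad d=|a+ib|\ge e^{-\gamma/\eps}.
\]
Then $|\alpha(t)-a|\le d\,e^{-c/\eps}$ for all $t\in\R$. The motion passes through full swing at times $t_n$, $n\in\mathbb Z$, and for every $n$
\begin{align}
\vartheta(t_{n+1})-\vartheta(t_n)&\equiv\arg(a+ib)+ab\,B(a,b)+O(\eps),\label{step}\\
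\vartheta(t_n)-\vartheta(t_0)&\equiv n\,\Theta_\eps(a,b)+O\big(\eps+|n|\,e^{-c/\eps}\big),\label{sum}\\
\eps\lambda\,(t_{n+1}-t_n)&=T(a,b)+O\big(\eps\log\tfrac2d\big).\label{time}
\end{align}
The implied constants depend only on $\mathcal K$ and $\gamma$.
\end{theorem}

We use Moser's twist theorem \cite{M} in the following form. There are an integer $\ell$ and a number $\delta_0>0$ with this property. Suppose that an exact area preserving embedding of the annulus $\varphi\in\R/2\pi\mathbb Z$, $|r|\le1$ is $\delta_0$-close in $C^\ell$ to a map
\[
(\varphi,r)\mapsto(\varphi+\omega_0+\omega_1r,\ r),\qquad 1\le|\omega_1|\le2 .
\]
Then it has an invariant circle that goes around the annulus inside $|r|<\frac12$. One $\delta_0$ serves for all these maps, because they form a compact family.

\begin{proof}[Proof of Theorem \ref{main}]
We construct a barrier for $\alpha$ on each side of $a$. Let $I$ be the interval $[a+\delta d,a+2\delta d]$ or its mirror image in $a$.

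There is an $a_1\in I$ with $|G'(a_1)|\ge c\delta/d$. Indeed, by Lemma \ref{rot}(c), either $|G'|\ge c/d$ somewhere in $I$, or $|G''|\ge c/d^2$ throughout $I$. In the second case $G'$ varies by at least $c\delta/d$ across $I$, and one of the end points will do. Put
\[
\alpha=a_1+\delta^2d\,r,\qquad \omega=\delta^2d\,\Omega'(a_1).
\]
Then $c\delta^3/\eps\le|\omega|\le C\delta^2/\eps<1$. Cauchy's estimate gives $\Omega''=O(\eps^{-1}d^{-2})$. By Lemma \ref{ret}, applied at $(a_1,b)$, the return map on the complex domain $|r|\le2$, $|\Ima\varphi|\le\eta$ is
\[
\varphi^+=\varphi+\Omega(a_1)+\omega r+O(\delta|\omega|),\qquad r^+=r+O(\delta|\omega|).
\]

Let $q=\lceil1/|\omega|\rceil$, so that $1\le q|\omega|\le2$. Start at a point with $|\Rea r|\le\frac32$ and $|\Ima r|,|\Ima\varphi|\le\eta/4$. By induction its first $q$ iterates stay in the domain, and the $q$-th is
\[
\big(\varphi+q\,\Omega(a_1)+q\omega r+O(\delta),\ \ r+O(\delta)\big).
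\]
By Cauchy's estimate the errors are $O(\delta)$ in $C^\ell$ on the real annulus. So for small $\eps$ the $q$-th power of the return map has an invariant circle in $|r|<\frac12$. It preserves each side of this circle.

Suppose that along some motion $r$ crossed the interval $[-1,1]$. During the crossing the motion would keep returning to $\Sigma$, by Lemma \ref{ret}. Every $q$-th return would lie on the same side of the circle, and between these returns $r$ changes by only $O(\delta)$. This is impossible. The two barriers therefore give
\[
|\alpha(t)-a|\le3\delta d\qquad\text{for all }t\in\R .
\]

It follows that Lemma \ref{ret} applies forever, which gives the times $t_n$. By that lemma and Lemma \ref{rot}(b), each step, measured in the coordinates of Lemma \ref{nf}, is
\[
\Theta_\eps(\alpha(t_n),b)+O(\delta^9)=\Theta_\eps(a,b)+O(\delta).
\]
On $\Sigma$ we have $|u|,|v|\ge c$, and $\Phi=\mathrm{id}+O(\eps)$. So at each $t_n$ the physical angle differs by $O(\eps)$ from the angle in those coordinates. Summing the steps proves (\ref{sum}). Lemma \ref{rot}(b) and Theorem \ref{angle} give (\ref{step}). Finally (\ref{time}) follows from Lemma \ref{rot}(a) and $\partial_aT=O(1/d)$.
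\end{proof}

In the usual experiment $a$ can be read off from the initial data. Release the mass with most of its energy in the vertical motion, with $p_z=0$, and with its horizontal velocity perpendicular to its horizontal displacement. Then $s=0$, so (\ref{rel}) gives $|u|^2+|v|^2\le C|k+ib|$. By (\ref{ak}) we have $a=k+O(\eps d)$. Since $\partial_a\Theta=O(1/d)$, formula (\ref{step}) remains true when $a$ is replaced by the initial value of $k$. In the unscaled variables this is
\[
\frac{(x^2+y^2-p_x^2-p_y^2)\,z}{\sqrt2\,E^{3/2}} .
\]

\section{Monodromy}

The swing spring comes with no torus fibration, but the multivaluedness of its steps still makes sense. It is what was measured in \cite{Fi}.

\begin{corollary}
Take a closed loop of initial conditions on $\Sigma$, of energy $E$, that satisfy the hypotheses of Theorem \ref{main}. Suppose that $a+ib$ winds once counterclockwise around the origin. Then for every $n$ the step $\vartheta(t_{n+1})-\vartheta(t_n)$, followed continuously around the loop from $t_0=0$, increases by $2\pi$.
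\end{corollary}

\begin{proof}
The flow is transverse to $\Sigma$, so the step depends continuously on the initial point. By (\ref{step}) and (\ref{bounds}) it differs from $\arg(a+ib)$, modulo $\pi$, by at most $(\frac\pi3-1)\frac\pi2+O(\eps)<\frac\pi2$. The difference therefore has a single valued continuous lift.
\end{proof}

Such loops exist with any small radius $d\ge e^{-\gamma/\sqrt E}$, because $\alpha$ and $b$ are among the coordinates on $\Sigma$.

A motion that starts with $d<e^{-\gamma/\sqrt E}$ satisfies $|\alpha+ib|<2e^{-\gamma/\sqrt E}$ forever. To see this, apply Theorem \ref{main} at a time when that value would be reached. Thus irregular precession near the springing motion is confined to an exponentially thin layer. We have not shown that it occurs there. That would require a lower bound on the splitting of the separatrix. The constant $4\sqrt2\pi/3$ is the one dictated by the poles of the three-wave separatrix, and we expect it to be optimal, but we do not prove this.

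\end{document}
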